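\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\eref}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\sref}[1]{Section~\ref{sec:#1}}
\newcommand{\tref}[1]{Table~\ref{tab:#1}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\large\bf On 3-body lepton-flavor violating Higgs decays\\ at dimension 6 and dimension 8}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We ask how large the 3-body lepton-flavor violating Higgs decays can be when all new particles are heavy and the electroweak symmetry is linearly realized.
At dimension 6 we derive the optimal tree-level bound on $h\to\ell_i\ell_jZ$ in terms of 2-body rates, with no assumption about cancellations.
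We then show that the known suppression of $h\to\ell_i\ell_j\gamma$ does not survive at dimension 8.
A single operator defined at 1~TeV gives $\Br(h\to\tau e\gamma)$ up to $1.6\times10^{-4}$, eleven orders of magnitude above the bound for dimension-6 dipoles, while satisfying the low-energy and $Z$-pole constraints at one loop.
Observing this decay would therefore require neither new light particles nor a non-linear realization of the symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Heavy particles beyond the Standard Model (SM) affect Higgs physics through the higher-dimensional operators of an effective field theory (EFT).
When the Higgs boson belongs to a doublet, most of its new couplings are tied to couplings without a Higgs boson.
This is especially restrictive for lepton-flavor violating (LFV) interactions, which are tested with great precision in muon, tau and $Z$ decays.

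The 2-body decays $h\to\tau\mu$ and $h\to\tau e$ escape these tests, and are best constrained at the LHC~\cite{BEI,HKZ}.
The 3-body decays were analyzed by B\'elusca-Ma\"ito and Falkowski~\cite{BMF}.
Working at dimension 6, and assuming no cancellations between parameters, they found for the $(\mu e,\tau e,\tau\mu)$ channels
\begin{align}
\Br(h\to\ell_i\ell_j\gamma)&\leq(1.9\times10^{-23},\ 1.7\times10^{-15},\ 2.3\times10^{-15}),\label{eq:oldA}\\
\Br(h\to\ell_i\ell_jZ)&\leq(1.6\times10^{-16},\ 4.9\times10^{-11},\ 2.4\times10^{-11}),\label{eq:oldZ}
\end{align}
for decays mediated by dipole and vertex operators, respectively.
They concluded that a signal in these modes would point to new light states or to a non-linearly realized electroweak symmetry.

Since then, the indirect limits on the LFV $Z$ couplings have been sharpened~\cite{CMR}.
It has also become clear that low-energy data leave flat directions when several operators are present~\cite{CMR,FMN}, so the assumption about cancellations matters.
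The dimension-8 operators have been classified~\cite{Murphy,Li}, and their role in LFV has been studied in Refs.~\cite{AD,Ali,HS}.
Their contribution to the flavor-conserving decay $h\to\ell^+\ell^-\gamma$ was computed in Ref.~\cite{CR}, and Ref.~\cite{CCLL} estimated that unitarity leaves room for observable $h\gamma\bar ff$ contact terms.
To our knowledge, it has not been determined whether a flavor-violating term of this size can survive the much stronger LFV constraints.

The aim of this paper is to lift, in turn, the assumption about cancellations and the restriction to dimension 6.
We obtain two results.
\begin{itemize}
\item At dimension 6 we compute the complete tree amplitude for $h\to\ell_i\ell_jZ$, including two contributions that are absent from Ref.~\cite{BMF}.
This gives the inequality in \eref{main6}, which holds for arbitrary Wilson coefficients and can be saturated.
\item At dimension 8 we exhibit an operator that mediates $h\to\ell_i\ell_j\gamma$ at tree level, but whose contribution to $\ell_j\to\ell_i\gamma$ starts at one loop and is proportional there to the mass of the {\em lighter} lepton.
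The allowed rates, given in \eref{main8}, exceed \eref{oldA} by ten to twelve orders of magnitude.
No cancellation between operators is involved.
\end{itemize}

In \sref{L} we define the interactions.
In \sref{2b} we collect the constraints and compute the one-loop effects of the dimension-8 operator.
The 3-body decays are treated in \sref{3b}, which ends with a discussion of the limits of validity.
We consider only leptons, neglect their masses in Higgs and $Z$ decays, and sum those widths over the two charge assignments.
We use $m_h=125.1$~GeV, $m_Z=91.19$~GeV, $v=246.2$~GeV, $s_\theta^2=0.231$, $e=0.303$, $g_Z=2m_Z/v$, $\Gamma_Z=2.4955$~GeV, and the SM width $\Gamma_h=4.1$~MeV.

\section{LFV Higgs couplings from the effective Lagrangian}
\label{sec:L}

Fix two charged leptons with masses $m_i<m_j$.
In the unitary gauge, the dimension-6 interactions that enter our decays at tree level are~\cite{BMF}
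\beq
\label{eq:L6}
\begin{split}
\cL^{D=6}=\sum_{\chi=L,R}\Big[&-y_\chi\,h\,\bar\ell_iP_\chi\ell_j
+\Big(1+\frac hv\Big)^2a_\chi Z_\mu\,\bar\ell_i\gamma^\mu P_\chi\ell_j\\
&+\Big(1+\frac hv\Big)\bar\ell_i\sigma^{\mu\nu}P_\chi\ell_j\,\big(d^Z_\chi Z_{\mu\nu}+d^A_\chi A_{\mu\nu}\big)\Big]+{\rm h.c.}
\end{split}
\eeq
The eight complex couplings are independent.
We write $|y|^2=|y_L|^2+|y_R|^2$, and similarly for $a$, $d^Z$ and $d^A$.
Corrections to flavor-diagonal couplings affect an LFV amplitude only at the next order in the EFT expansion.
The SM couplings of the $Z$ to charged leptons are $g_Z\zeta_\chi$, with $\zeta_L=-\frac12+s_\theta^2$ and $\zeta_R=s_\theta^2$.

At dimension 8 we consider the operator
\beq
\label{eq:L8}
\cL^{D=8}=C\,\partial^\mu(H^\dagger H)\,X_{\mu\nu}\,\bar\ell_i\gamma^\nu P_R\ell_j+{\rm h.c.},
\qquad X_{\mu\nu}=B_{\mu\nu}\pm i\tilde B_{\mu\nu},
\eeq
where $B_\mu=c_\theta A_\mu-s_\theta Z_\mu$ is the hypercharge field.
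It is invariant under the full SM gauge group and belongs to the class $\psi^2XH^2D$ of Refs.~\cite{Murphy,Li}.
To fix the sign independently of conventions, define $\slashed B=\frac12B_{\alpha\beta}\gamma^\alpha\gamma^\beta$.
Then $\gamma^\mu\slashed B=B^{\mu\nu}\gamma_\nu+\frac12B_{\alpha\beta}\gamma^{[\mu}\gamma^\alpha\gamma^{\beta]}$, and the last term equals $i\tilde B^{\mu\nu}\gamma_\nu\gamma_5$ up to a sign.
We choose the sign in \eref{L8} so that
\beq
\label{eq:dual}
X^{\mu\nu}\gamma_\nu P_R=\gamma^\mu\slashed BP_R .
\eeq

This operator has two useful properties.
First, $\partial^\mu(H^\dagger H)=(v+h)\partial^\mu h$, so each of its vertices contains a Higgs boson.
In this respect it resembles the dimension-6 effects that can be tested only in Higgs physics~\cite{GPR}.
Second, its field strength has a definite duality.
Such operators are known to obey helicity selection rules at one loop~\cite{AJM,CS,CJLS}, and we derive the one we need below.

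We define $\hat C=C\times{\rm TeV}^4$.
When discussing \eref{L8}, we take it to be the only LFV operator at the $\overline{\rm MS}$ scale $\Lambda=1$~TeV.

\section{Two-body decays and low-energy constraints}
\label{sec:2b}

\subsection{Limits on the dimension-6 couplings}

The couplings in \eref{L6} give the standard widths
\beq
\label{eq:2body}
\begin{gathered}
\Gamma(h\to\ell_i\ell_j)=\frac{m_h}{8\pi}|y|^2,\qquad
\Gamma(\ell_j\to\ell_i\gamma)=\frac{m_j^3}{4\pi}|d^A|^2,\\
\Gamma(Z\to\ell_i\ell_j)=\frac{m_Z}{12\pi}|a|^2+\frac{m_Z^3}{6\pi}|d^Z|^2 .
\end{gathered}
\eeq
We abbreviate ${\cal B}_h=\Br(h\to\ell_i\ell_j)$ and ${\cal B}_Z=\Br(Z\to\ell_i\ell_j)$.
The experimental limits we use are listed in \tref{exp}.

In the absence of cancellations, the couplings $a_\chi$ are more tightly constrained by $Z$ exchange at low energy.
Ref.~\cite{CMR} analyzed these processes with one operator at a time at the scale $m_Z$.
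The leading constraints are $\mu\to e$ conversion in gold and $\tau\to\ell\rho$.
Table~4 of that paper expresses them as indirect limits on ${\cal B}_Z$, which we also reproduce in \tref{exp}.

\begin{table}[tb]
\centering
\caption{Upper limits used in this paper. The direct limits on ${\cal B}_h$ and ${\cal B}_Z$ are at 95\% CL, and the low-energy ones at 90\% CL. The last three rows follow from \eref{2body}.}
\label{tab:exp}
\begin{tabular}{l|c|c|c}
\hline\hline
 & $\mu e$ & $\tau e$ & $\tau\mu$\\
\hline
${\cal B}_h$ & $4.4\times10^{-5}$~\cite{CMSemu} & $2.0\times10^{-3}$~\cite{ATLASh} & $1.5\times10^{-3}$~\cite{CMSh}\\
${\cal B}_Z$ & $1.9\times10^{-7}$~\cite{CMSZ} & $5.0\times10^{-6}$~\cite{ATLASZ} & $6.5\times10^{-6}$~\cite{ATLASZ}\\
$\Br(\ell_j\to\ell_i\gamma)$ & $1.5\times10^{-13}$~\cite{MEG} & $3.3\times10^{-8}$~\cite{BaBar} & $4.2\times10^{-8}$~\cite{Belle}\\
\hline
${\cal B}_Z$, indirect, $a_L$ only~\cite{CMR} & $3.7\times10^{-13}$ & $6.3\times10^{-8}$ & $4.3\times10^{-8}$\\
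${\cal B}_Z$, indirect, $a_R$ only~\cite{CMR} & $9.4\times10^{-15}$ & $6.3\times10^{-8}$ & $4.3\times10^{-8}$\\
\hline
$|y|$ & $1.9\times10^{-4}$ & $1.3\times10^{-3}$ & $1.1\times10^{-3}$\\
$|d^A|$ [GeV$^{-1}$] & $2.2\times10^{-14}$ & $4.1\times10^{-10}$ & $4.6\times10^{-10}$\\
$|a_R|$, indirect & $9.8\times10^{-8}$ & $2.55\times10^{-4}$ & $2.1\times10^{-4}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{One-loop effects of the dimension-8 operator}
\label{sec:loops}

The operator in \eref{L8} gives no $\ell_i\ell_j\gamma$ or $\ell_i\ell_jZ$ vertex at tree level.
At one loop, its Higgs line can be closed in three ways.
It can form a tadpole, which vanishes because the derivative then acts on a constant.
It can end on one of the two leptons.
Finally, it can join the $Z$ component of $X_{\mu\nu}$ at the SM $hZZ$ vertex.
The SM has no tree-level vertex with one Higgs boson and a photon, so the list is complete.
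We work in $d=4-2\epsilon$ dimensions with four-dimensional external fields, and define $L_{h,Z}=\ln(\Lambda^2/m_{h,Z}^2)$.

\paragraph{Higgs--lepton loops.}
At leading order in $m_j^2/m_h^2$ the external momenta can be dropped, and the loop integral is
\beq
\int\frac{d^dk}{(2\pi)^d}\frac{k^\mu\slashed k}{k^2(k^2-m_h^2)}
=\frac{i\,m_h^2}{64\pi^2}\Big(\frac1{\bar\epsilon}+L_h+\frac32\Big)\gamma^\mu .
\eeq
It is multiplied by $Cv$ and by the Yukawa coupling of the lepton on which the Higgs line ends.
By \eref{dual}, the Dirac structures for the two attachments are
\beq
\label{eq:rule}
\begin{aligned}
\ell_i:&\quad \frac{m_i}{v}\,\gamma_\mu X^{\mu\nu}\gamma_\nu P_R=\frac{4m_i}{v}\,\slashed BP_R,\\
\ell_j:&\quad \frac{m_j}{v}\,X^{\mu\nu}\gamma_\nu P_R\gamma_\mu=\frac{m_j}{v}\,\gamma^\mu\slashed B\gamma_\mu P_L=0 .
\end{aligned}
\eeq
The term proportional to the heavier mass vanishes because $\gamma^\mu\sigma^{\alpha\beta}\gamma_\mu=0$.

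The external momenta do not spoil this result.
With $\ell_j$ on shell, the only other structure the integral can produce is $m_jp_j^\mu$, which gives $m_j^2\,\bar u_i\slashed p_j\slashed BP_Ru_j$.
Write $p_j=p_i+q$.
The term with $\slashed p_i$ is again proportional to $m_i$.
The term with $\slashed q$ vanishes for a real photon.
For a virtual photon it gives a four-fermion interaction, suppressed by $m_j^2/m_h^2$ relative to the $Z$ exchange found below.

Since $\slashed B=-\frac i2\sigma^{\mu\nu}B_{\mu\nu}$, the first line of \eref{rule} is a dipole, with
\beq
\label{eq:dloop}
|d^A|=\frac{c_\theta\,m_i\,m_h^2}{32\pi^2}\Big(L_h+\frac32\Big)|C|
=2.46\times10^{-10}\,{\rm GeV}^{-2}\;m_i\,|\hat C| .
\eeq
The accompanying $Z$ dipole, $|d^Z|=(s_\theta/c_\theta)|d^A|$, is negligible in $Z$ decays.

\paragraph{Higgs--$Z$ loop.}
Let $k$ and $l=q-k$ be the momenta of the internal $h$ and $Z$.
The dual part of $X_{\mu\nu}$ gives $\epsilon^{\mu\nu\alpha\beta}k_\mu q_\alpha$, which integrates to zero.
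The longitudinal part of the $Z$ propagator drops out against the field strength.
The remaining numerator is $(k\cdot l)\eta_{\nu\alpha}-l_\nu k_\alpha$, where $\alpha$ is the index of the external $Z$.

Introduce a Feynman parameter $x$ and shift $k=p+xq$.
Terms proportional to $q_\nu q_\alpha$ vanish on the $Z$ pole and are negligible at low energy.
The coefficient of $\eta_{\nu\alpha}$ is
\beq
-\frac{(1-1/d)\,p^2-x(1-x)q^2}{(p^2-\Delta)^2},\qquad
\Delta=(1-x)m_h^2+xm_Z^2-x(1-x)q^2 .
\eeq
Integrating, and including the vertex factors $s_\theta Cv$ and $2m_Z^2/v$, we find an effective right-handed coupling
\beq
\label{eq:aloop}
\begin{gathered}
|a_R(q^2)|=\frac{s_\theta\,m_Z^2}{8\pi^2}\,F(q^2)\,|C|,\\
F(q^2)=\int_0^1dx\left[\frac32\Delta\Big(\ln\frac{\Lambda^2}{\Delta}+\frac13\Big)-x(1-x)q^2\ln\frac{\Lambda^2}{\Delta}\right].
\end{gathered}
\eeq
At low energy this gives
\beq
\label{eq:a0}
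F(0)=\frac34\,\frac{m_h^4(L_h+\frac56)-m_Z^4(L_Z+\frac56)}{m_h^2-m_Z^2},\qquad
|a_R(0)|=4.31\times10^{-6}\,|\hat C| .
\eeq
For $0\leq q^2\leq m_Z^2$ the integrand in \eref{aloop} is positive and decreases with $q^2$.
Hence $|a_R(m_Z^2)|<|a_R(0)|$, and the direct limits on ${\cal B}_Z$ are satisfied whenever the indirect ones are.

\paragraph{Other effects.}
In four-fermion processes the Higgs line can also end on the second, light fermion line.
These graphs are suppressed relative to $Z$ exchange by two powers of light masses or momenta over $m_h$.
The decay $h\to\ell_i\ell_j$ requires a chirality flip, so the induced Yukawa coupling is of order $Cv\,e\,m_jm_h^2L_h/16\pi^2$.
For the values of $C$ found below this corresponds to ${\cal B}_h$ of order $10^{-8}$ at most, far below the direct limits.

Comparing Eqs.~\eqref{eq:dloop} and \eqref{eq:a0} with \tref{exp} gives the limits in \tref{C}.

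\begin{table}[tb]
\centering
\caption{One-loop upper limits on $|\hat C|$ for $\Lambda=1$~TeV.}
\label{tab:C}
\begin{tabular}{l|c|c|c}
\hline\hline
Constraint & $\mu e$ & $\tau e$ & $\tau\mu$\\
\hline
$\ell_j\to\ell_i\gamma$ & $0.17$ & $3.3\times10^3$ & $17.8$\\
$Z$ exchange at low energy & $0.023$ & $59$ & $49$\\
\hline\hline
\end{tabular}
\end{table}

\section{3-body decays}
\label{sec:3b}

Consider $h\to\ell_i^-(p_1)\,\ell_j^+(p_2)\,V(k)$, and let $q=p_1+p_2$, $s=q^2$, $t=(p_1+k)^2$ and $u=(p_2+k)^2$.
Including the charge-conjugate mode, the width is
\beq
\label{eq:PS}
\Gamma=\frac{1}{128\pi^3m_h^3}\int ds\,dt\,\sum|\cM|^2 .
\eeq

\subsection{$h\to\ell_i\ell_jZ$ at dimension 6}
\label{sec:Z}

We work in the dilepton rest frame, and define
\beq
\omega=\tfrac12(m_h^2-m_Z^2-s),\qquad w=\sqrt{\omega^2-sm_Z^2},\qquad A=\omega+m_Z^2 .
\eeq
The $Z$ momentum is $k=(\omega,0,0,w)/\sqrt s$, and $\ell_i$ moves along $\mathbf n=(\sin\vartheta,0,\cos\vartheta)$.
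Then $t=A-w\cos\vartheta$ and $u=A+w\cos\vartheta$.
For the $Z$ we use the real polarization vectors $(0,1,0,0)$, $(0,0,1,0)$ and $(w,0,0,\omega)/(m_Z\sqrt s)$.

\paragraph{Vertex couplings.}
The contact term and the graph $h\to ZZ^*$ add up to
\beq
\cM_V=\frac{2a_\chi}{v}\Big(1+\frac{m_Z^2}{s-m_Z^2}\Big)\,\bar u_1\slashed\varepsilon P_\chi v_2 .
\eeq
Averaged over $\mathbf n$, the square of the lepton current is $\frac23s\,\delta^{ab}$ in its spatial indices.
The spatial parts of the polarization vectors satisfy $\sum|\boldsymbol\varepsilon|^2=2+\omega^2/(sm_Z^2)$.
Denoting the angular average by $\langle\cdots\rangle$, we get $\langle\sum|\cM_V|^2\rangle=|a|^2f_V/v^2$, with
\beq
f_V=\frac{8s^2\,(w^2+3sm_Z^2)}{3m_Z^2\,(m_Z^2-s)^2}.
\eeq
The leptons have opposite helicities here, so this amplitude does not interfere with the next two.

\paragraph{Dipole and Yukawa couplings.}
Take $\chi=R$, and define $S=\bar u_1P_Rv_2$ and $T(b,c)=\frac12\bar u_1[\slashed b,\slashed c]P_Rv_2$, so that $|S|^2=s$.
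A pair with equal helicities has no angular momentum along $\mathbf n$.
The tensor bilinear, which has a definite duality, therefore has a single component:
\beq
\label{eq:T}
T(b,c)=S\;\mathbf n\cdot\big(b^0\mathbf c-c^0\mathbf b\pm i\,\mathbf b\times\mathbf c\big).
\eeq
The normalization follows from $T(p_2,p_1)=sS/2$, and the sign of the last term drops out of all rates.

The dipole contributes through the contact term and through $h\to ZZ^*$.
The Yukawa coupling contributes through $Z$ emission from either lepton.
Up to constant phases,
\begin{align}
\cM_D&=\frac{2d^Z_R}{v}\,T(\varepsilon,k+rq),\qquad r=\frac{2m_Z^2}{m_Z^2-s},\\
\cM_Y&=g_Zy_R\left[\frac{\zeta_L}{t}\big(2p_1\cdot\varepsilon\,S+T(\varepsilon,k)\big)-\frac{\zeta_R}{u}\big(2p_2\cdot\varepsilon\,S-T(\varepsilon,k)\big)\right].
\end{align}
Using \eref{T}, the sum for the three polarizations is $(S/\sqrt s)\,(2d_R^Z\,\mathbf D/v+g_Zy_R\,\mathbf Y)$, where
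\beq
\label{eq:DY}
\begin{aligned}
\mathbf D&=\Big(-(\omega+rs)\sin\vartheta,\ \ \pm iw\sin\vartheta,\ \ -\sqrt s\,m_Z\frac{m_h^2-2s}{m_Z^2-s}\cos\vartheta\Big),\\
\mathbf Y&=\Big(-(\omega+s)\,G\sin\vartheta,\ \ \pm iw\,G\sin\vartheta,\ \ \frac{\sqrt s}{m_Z}K\Big),\\
G&=\frac{\zeta_L}{t}+\frac{\zeta_R}{u},\qquad
K=\zeta_L\frac{w-A\cos\vartheta}{t}-\zeta_R\frac{w+A\cos\vartheta}{u}.
\end{aligned}
\eeq
Let $f_D=\langle|\mathbf D|^2\rangle$, $f_Y=\langle|\mathbf Y|^2\rangle$ and $f_X=\langle\mathbf D\cdot\mathbf Y^*\rangle$.
These averages are symmetric under $\zeta_L\leftrightarrow\zeta_R$, so they also apply to $\chi=L$.

\paragraph{The bound.}
Define $I_n=\int_0^{(m_h-m_Z)^2}ds\,2w\,f_n$.
The complete width is
\beq
\label{eq:fullZ}
\Gamma=\frac{1}{128\pi^3m_h^3}\left[\frac{|a|^2}{v^2}I_V+\frac{4|d^Z|^2}{v^2}I_D+g_Z^2|y|^2I_Y+\frac{4g_Z}{v}I_X\sum_\chi|d^Z_\chi y_\chi|\cos\phi_\chi\right],
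\eeq
where the relative phases $\phi_\chi$ are free parameters.
As a check, setting $r=0$ in $\cM_D$ gives $f_D=(4w^2+3sm_Z^2)/3$, which reproduces the dipole formula of Ref.~\cite{BMF}.
The $Z^*$ graph increases that width by a factor of $1.59$.

We now divide each term by the corresponding 2-body rate in \eref{2body}.
With the integrals evaluated in Appendix~\ref{app}, the ratios of branching fractions are\footnote{%
The value of $R_V$ corresponds to a coefficient $3.2\times10^{-5}$ in the normalization of Ref.~\cite{BMF}, where $7.0\times10^{-5}$ was obtained numerically. We have not traced the difference. It does not affect \eref{main6}.}
\beq
\begin{aligned}
R_V&=\frac{3I_V\,\Gamma_Z}{32\pi^2m_h^3v^2m_Z\Gamma_h}=1.2\times10^{-4},&
R_Y&=\frac{g_Z^2I_Y}{16\pi^2m_h^4}=6.8\times10^{-8},\\
R_D&=\frac{3I_D\,\Gamma_Z}{16\pi^2m_h^3v^2m_Z^3\Gamma_h}=1.66\times10^{-2},\quad&
\rho&=\frac{|I_X|}{\sqrt{I_DI_Y}}=0.47 .
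\end{aligned}
\eeq
Split ${\cal B}_Z={\cal B}_V+{\cal B}_D$ into its non-negative vertex and dipole parts.
By the Cauchy--Schwarz inequality, the last sum in \eref{fullZ} is at most $|d^Z||y|$ in magnitude.
The branching fraction is therefore at most
\[
R_V{\cal B}_V+R_D{\cal B}_D+R_Y{\cal B}_h+2\rho\sqrt{R_DR_Y{\cal B}_D{\cal B}_h}\,.
\]
Since $R_V<R_D$, this is largest for ${\cal B}_D={\cal B}_Z$.
We arrive at
\beq
\label{eq:main6}
\boxed{\ \Br(h\to\ell_i\ell_jZ)\leq R_D\,{\cal B}_Z+2\rho\sqrt{R_DR_Y\,{\cal B}_Z{\cal B}_h}+R_Y\,{\cal B}_h\ }
\eeq
Equality holds for $a_\chi=d_L^Z=y_L=0$ and a suitable phase $\phi_R$.
No stronger tree-level bound in terms of ${\cal B}_Z$ and ${\cal B}_h$ is therefore possible.
The direct limits in \tref{exp} give, for $(\mu e,\tau e,\tau\mu)$,
\beq
\label{eq:Znum}
\Br(h\to\ell_i\ell_jZ)\leq(3.3\times10^{-9},\ 8.6\times10^{-8},\ 1.1\times10^{-7}).
\eeq
These numbers are larger than those in \eref{oldZ}, but they hold along every flat direction of the low-energy data.

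If cancellations are excluded, we can instead multiply $R_V$ by the indirect limits of Ref.~\cite{CMR}.
This tightens \eref{oldZ} to $(4.5\times10^{-17},\,7.6\times10^{-12},\,5.2\times10^{-12})$.
In the tau channels the largest allowed contribution is then the Yukawa one, $R_Y{\cal B}_h\approx10^{-10}$.

\subsection{$h\to\ell_i\ell_j\gamma$ at dimension 6}

The photon amplitudes are the first two components of \eref{DY}, with $m_Z=r=0$, $\zeta_\chi\to1$ and $g_Z\to e$.
Then $|\mathbf D|^2=2tu$, $|\mathbf Y|^2=2(m_h^4+s^2)/tu$ and $\mathbf D\cdot\mathbf Y^*=2m_h^2$, so that
\beq
\label{eq:gamma6}
\sum|\cM|^2=2e^2|y|^2\,\frac{m_h^4+s^2}{tu}+\frac{8e\,m_h^2}{v}\sum_\chi|d^A_\chi y_\chi|\cos\phi'_\chi+\frac{8|d^A|^2}{v^2}\,tu .
\eeq
The first term is bremsstrahlung, and is fixed by ${\cal B}_h$.
In the hard region $t,u>m_h^2/10$, replacing $m_h^4+s^2$ by $2m_h^4$ shows that its branching fraction is at most $(\alpha/\pi)(\ln10)^2\,{\cal B}_h$.
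For $\tau e$ this equals $2.5\times10^{-5}$.

In any region of phase space, the departure from bremsstrahlung obeys
\beq
\label{eq:dev6}
|\Delta\Br|\leq\frac{e\,m_h^3|y||d^A|}{32\pi^3v\,\Gamma_h}+\frac{m_h^5|d^A|^2}{384\pi^3v^2\,\Gamma_h}
\leq(2.5\times10^{-15},\ 3.1\times10^{-10},\ 3.0\times10^{-10}).
\eeq
The term quadratic in $d^A$ agrees with Ref.~\cite{BMF}, and is the origin of \eref{oldA}.
Being a tree-level result, \eref{dev6} does not include the loop-induced chain $h\to\gamma Z$, $Z\to\ell_i\ell_j$.
That chain contributes at most about $10^{-8}$, concentrated at $s=m_Z^2$.

\subsection{$h\to\ell_i\ell_j\gamma$ at dimension 8}

By \eref{dual}, the operator in \eref{L8} gives, up to a phase,
\beq
\cM=\kappa\,\bar u_1(\slashed p_1+\slashed p_2+\slashed k)\slashed k\slashed\varepsilon P_Rv_2
=\kappa\,\bar u_1\slashed p_2\slashed k\slashed\varepsilon P_Rv_2,\qquad\kappa=c_\theta vC .
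\eeq
Neither the SM nor \eref{L6} produces these helicities at tree level, so the square of this amplitude is the leading term in the rate.
Summing over polarizations,
\beq
\label{eq:M8}
\sum|\cM|^2=|\kappa|^2\,{\rm Tr}\big[\slashed p_1\slashed p_2\slashed k\slashed p_2\slashed k\slashed p_2\big]=2|\kappa|^2\,s\,u^2 .
\eeq
With $\int ds\,dt\,su^2=m_h^{10}/60$ we obtain
\beq
\label{eq:G8}
\Gamma(h\to\ell_i\ell_j\gamma)=\frac{|\kappa|^2m_h^7}{3840\pi^3},\qquad
\Br(h\to\ell_i\ell_j\gamma)=4.58\times10^{-8}\,|\hat C|^2 .
\eeq
The stronger of the two limits in each column of \tref{C} then gives the maximal allowed rates:
\beq
\label{eq:main8}
\boxed{\ \begin{aligned}
\Br(h\to\mu e\gamma)_{\max}&=2.4\times10^{-11},\\
\Br(h\to\tau e\gamma)_{\max}&=1.6\times10^{-4},\\
\Br(h\to\tau\mu\gamma)_{\max}&=1.4\times10^{-5}.
\end{aligned}\ }
\eeq
They exceed \eref{oldA} by factors of about $10^{12}$, $9\times10^{10}$ and $6\times10^{9}$.
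They also exceed \eref{dev6} by about four orders of magnitude or more.

As an example, take $|\hat C|=50$ in the $\tau e$ sector.
Then
\beq
\label{eq:bench}
\begin{aligned}
\Br(h\to\tau e\gamma)&=1.1\times10^{-4},&\Br(\tau\to e\rho)&=1.3\times10^{-8},\\
\Br(\tau\to e\gamma)&=8\times10^{-12},\quad&\Br(Z\to\tau e)&<5\times10^{-8}.
\end{aligned}
\eeq
The Higgs rate is comparable to that of the SM decay to four electrons or muons.
The closest constraint is $\Br(\tau\to e\rho)<1.8\times10^{-8}$~\cite{BelleRho}.

The signal differs from bremsstrahlung in two ways.
It comes with no appreciable 2-body decay, and the distribution in \eref{M8} has no soft or collinear enhancement.
A fraction $0.58$ of it lies in the hard region $t,u>m_h^2/10$.
There, \eref{bench} exceeds the entire rate allowed by \eref{gamma6}, bremsstrahlung included.

\subsection{Range of validity}
\label{sec:valid}

\paragraph{Unitarity.}
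Crossing \eref{M8} gives the amplitude for $\ell_jB\to\ell_ih$ at energy $E\gg m_h$, namely $|\cM|=\sqrt2\,|C|vE^3\sin(\vartheta/2)$.
This is a pure $J=\frac12$ wave.
In the normalization $\cM=16\pi\sum_J(2J+1)\,t_J\,d^J(\vartheta)$, an inelastic partial wave obeys $|t_J|\leq\frac12$.
Hence
\beq
\label{eq:unit}
|t_{1/2}|=\frac{\sqrt2\,|C|vE^3}{32\pi}\leq\frac12 .
\eeq
For the three maximal rates in \eref{main8} this holds up to $E=18$, $1.3$ and $2.0$~TeV, respectively.
For the example in \eref{bench}, $|t_{1/2}|=0.17$ at 1~TeV.
The largest tau rates thus call for strong dynamics near 1~TeV, but the Higgs decay itself is under control, since $m_h^2/\Lambda^2\approx0.016$.

The same argument indicates what a signal would imply, in the spirit of Ref.~\cite{CCLL}.
Label the leptons by $1,2$ and the photon by $3$.
Apart from the dipole, the contact amplitudes that grow no faster than $E^3$ are $\langle12\rangle[23]^2$, $\langle12\rangle[13]^2$ and their parity conjugates.
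These four have different helicities, and each gives a width of the form in \eref{G8}.
Tree unitarity up to an energy $E_*$ requires $|\kappa|\leq8\sqrt2\,\pi/E_*^3$ for each of them, so together they give
\beq
\Br(h\to\ell_i\ell_j\gamma)\leq\frac{2m_h^7}{15\pi\,\Gamma_hE_*^6}=5.0\times10^{-3}\Big(\frac{\rm TeV}{E_*}\Big)^6 .
\eeq
A signal of this type at the $10^{-4}$ level would place new physics below about 2~TeV.

\paragraph{Effects not computed.}
\eref{main8} is a one-loop statement about a single EFT operator.
Three effects lie outside it, and for the first two we give only estimates.
\begin{itemize}
\item Two-loop graphs need not respect the zero in \eref{rule}.
Power counting suggests replacing $m_i$ by $\cO(10^{-2})\,m_j$ in \eref{dloop}, which would leave \eref{bench} within the $\tau\to e\gamma$ limit.
Even the replacement $m_i\to m_j$, which removes the selection rule entirely, allows $\Br(h\to\tau\ell\gamma)\approx4\times10^{-8}$.
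That is still seven orders of magnitude above \eref{oldA}.
\item We have not constructed an ultraviolet completion, and a generic one would also generate dimension-6 operators at the scale $\Lambda$.
Loop-level threshold corrections can be estimated by replacing $m_h^2(L_h+\frac32)$ and $F(0)$ by $\Lambda^2$.
Corrections of this size would lower \eref{main8} by about two orders of magnitude.
\item The operator induces $pp\to h\ell_i\ell_j$, with a rate that grows with energy and depends on the physics near $\Lambda$.
We have not recast LHC searches for this process, nor studied the backgrounds to the decay.
\end{itemize}

\section{Conclusions}

We have re-examined the 3-body LFV decays of the Higgs boson in the linearly realized EFT.
At dimension 6, the negative conclusion of Ref.~\cite{BMF} holds at tree level without any assumption about cancellations.
The 2-body data alone limit $\Br(h\to\ell_i\ell_jZ)$ to about $10^{-7}$, through an inequality that is optimal.
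They also fix $\Br(h\to\ell_i\ell_j\gamma)$ to its bremsstrahlung value within about $3\times10^{-10}$.

For the photon mode, this suppression is a feature of the dimension-6 truncation.
The operator in \eref{L8} has no vertex without a Higgs boson, and its one-loop dipole is proportional to the lighter lepton mass.
It allows $\Br(h\to\tau e\gamma)\sim10^{-4}$ or $\Br(h\to\tau\mu\gamma)\sim10^{-5}$, with no new particles below 1~TeV.
Precision data therefore do not make direct searches for these two decays redundant.
Near its maximum, a signal from this operator would be accompanied by $\tau\to e\rho$ or $\tau\to\mu\gamma$, respectively, at rates close to the present limits.

\appendix
\section{Phase-space integrals}
\label{app}

Let $\beta=w/A$, $c=\cos\vartheta$ and $\zeta_\pm=\zeta_L\pm\zeta_R$.
Then
\beq
G=\frac{\zeta_++\zeta_-\beta c}{A\,(1-\beta^2c^2)},\qquad
K=\frac{\zeta_-\beta(1-c^2)-\zeta_+(1-\beta^2)\,c}{1-\beta^2c^2},
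\eeq
and \eref{DY} gives
\beq
\begin{aligned}
f_D&=\frac23\big[(\omega+rs)^2+w^2\big]+\frac{s\,m_Z^2}{3}\Big(\frac{m_h^2-2s}{m_Z^2-s}\Big)^2,\\
f_Y&=\big[(\omega+s)^2+w^2\big]\big\langle(1-c^2)G^2\big\rangle+\frac{s}{m_Z^2}\big\langle K^2\big\rangle,\\
f_X&=\big[(\omega+s)(\omega+rs)+w^2\big]\big\langle(1-c^2)G\big\rangle-s\,\frac{m_h^2-2s}{m_Z^2-s}\,\langle cK\rangle .
\end{aligned}
\eeq
Since $\beta^2<0.1$, the averages follow from the geometric series and $\langle c^{2n}\rangle=1/(2n+1)$.

The remaining integrals can be done by hand.
The substitution $s=(m_h-m_Z)^2(1-z^2)$ gives a smooth even integrand on $-1\leq z\leq1$ that vanishes at $z=0$.
The seven-point Gauss--Legendre rule then reduces to three terms, $I_n\simeq\sum_kU_kf_n(s_k)$, which are listed in \tref{int}.
As a check, the sum of the weights reproduces the exact integral
\beq
\int ds\,2w=\frac12(m_h^4-m_Z^4)-2m_h^2m_Z^2\ln\frac{m_h}{m_Z}=5.595\times10^6\ {\rm GeV}^4 .
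\eeq

\begin{table}[h]
\centering
\caption{Nodes, weights and integrands, in the appropriate powers of GeV.}
\label{tab:int}
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$s_k$ & $U_k$ & $f_V$ & $f_D$ & $f_Y$ & $f_X$\\
\hline
$960.5$ & $1.050\times10^6$ & $142.9$ & $2.987\times10^7$ & $5.32\times10^{-4}$ & $-76.5$\\
$517.6$ & $2.580\times10^6$ & $28.6$ & $2.349\times10^7$ & $9.47\times10^{-4}$ & $-66.7$\\
$114.1$ & $1.965\times10^6$ & $0.93$ & $1.901\times10^7$ & $9.05\times10^{-4}$ & $-59.7$\\
\hline
\multicolumn{2}{c|}{$I_n$} & $2.26\times10^8$ & $1.293\times10^{14}$ & $4.78\times10^3$ & $-3.70\times10^8$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
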